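\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{xnta}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}{\mathsf m}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Prescribed decay of return probabilities]
{Prescribed decay of return probabilities on amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rates of decay of return probabilities that can be obtained on a
fixed amenable group by varying the symmetric random walk. Bendikov, Bobikau and
Pittet proved that, on a non-compact unimodular amenable group, the decay can be
made faster than any given subexponential function. We show that it can be
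prescribed, with the exact constant in the exponent and without unimodularity,
provided the rate varies slowly enough. On virtually solvable groups no slow
variation is needed, and on polycyclic groups we determine all rates up to
constants. In general the condition cannot be removed: we construct
two-generated amenable groups on which every irreducible symmetric random walk
satisfies it.
\end{abstract}

\subjclass[2020]{60B15, 43A07, 20F65, 20F16}
\keywords{Random walk, amenable group, solvable group, locally finite group,
return probability, isospectral profile.}

\maketitle
\tableofcontents

\section{Introduction}

F{\o}lner sets, sumset inequalities and amalgams of finite groups are used here
to study an inverse problem: given an amenable group, find a random walk on it
whose return probability decays at a prescribed rate. Every random walk below is
symmetric. No moment condition is imposed.

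\begin{xnta}
For positive functions defined near infinity, $f\sim g$ means that $f/g\to1$, and
$f\asymp g$ means that $f/g$ and $g/f$ are bounded. Let $\mu$ be a symmetric
probability measure on a countable group $G$. It is \emph{irreducible} if its
support generates $G$.
\begin{itemize}
\item We put $E_g(f)=\sum_x|f(xg)-f(x)|^2$ and
$\cE_\mu(f)=\frac12\sum_g\mu(g)E_g(f)$. The \emph{isospectral profile} is
\[
\Lambda_\mu(v)=\inf\{\cE_\mu(f):\ \|f\|_2=1,\ |\supp f|\le v\}.
\]
\item A \emph{rate} is a concave, non-decreasing, unbounded function
$F:[0,\infty)\to[0,\infty)$ such that $F(x)=o(x)$.
\item The measure $\mu$ \emph{realizes} a function $F$ if
$-\log\mu^{*n}(e)\sim F(n)$ for even $n\to\infty$. It realizes $F$ \emph{up to
constants} if this holds with $\asymp$.
\end{itemize}
\end{xnta}

Suppose that $G$ is infinite and amenable, and that $\mu$ is irreducible. By
Kesten's theorem \cite{Kes}, $-\log\mu^{*n}(e)=o(n)$ at even times. This function
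is also concave, by the Cauchy--Schwarz inequality, and its linear interpolation
is a rate. Bendikov, Bobikau and Pittet \cite[Theorem 2.4]{BBP} showed that
Kesten's $o(n)$ cannot be improved: if $G$ is a non-compact unimodular amenable
group and $F(n)=o(n)$, then some symmetric strictly positive density $M$ satisfies
\[
-\log\|M^{*n}\|_\infty/F(n)\to\infty .
\]
(The abelian case is due to Bendikov and Bobikau \cite{BB}.) This is a one-sided
estimate. It suggests asking whether every sufficiently fast rate is realized.

In Theorem \ref{thm:amenable} we prove that \emph{each non-compact
$\sigma$-compact amenable group, unimodular or not, admits a sequence of times
$(s_k)$ with the following property. If $R(n)$ decreases to zero and}
\begin{equation}\label{eq:slow}
R(s_{k+1})\sim R(s_k),
\end{equation}
\emph{then some symmetric random walk with a strictly positive density has return
probability $\exp(-(1+o(1))\,nR(n))$.} Such functions $R$ can tend to zero
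arbitrarily slowly, so this contains the theorem of \cite{BBP}.

On groups of polynomial growth, large families of regularly varying rates were
obtained up to constants by Bendikov and Saloff-Coste \cite{BS} and by
Saloff-Coste and Zheng \cite{SZ}, using subordination. For locally finite groups
see \cite[Section 7]{BBP}. In Theorem \ref{thm:solvable} we show that \emph{on an
infinite countable virtually solvable group, every sufficiently fast rate is
realized}, however irregular it is. We do not identify the best threshold for all
solvable groups, but Theorem \ref{thm:polycyclic} does so for polycyclic ones:
\emph{on an infinite virtually polycyclic group, a rate is realized up to
constants if and only if it is at least a constant multiple of the rate of the
simple random walk, and it is realized exactly if it is of larger order.}

For general amenable groups the answer to the question is negative, and a
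hypothesis of the form \eqref{eq:slow} is unavoidable. In Theorem
\ref{thm:rigid} we construct, \emph{for any given sequence $(s_k)$, a
two-generated elementary amenable group on which \eqref{eq:slow} is necessary for
$nR(n)$ to be realized by an irreducible measure.} In particular, rates
arbitrarily close to linear can fail to be realized, even up to constants
(Corollary \ref{cor:gaps}). Theorem \ref{thm:class} describes all the rates of
these groups up to constants.

The main step is Theorem \ref{thm:profile}, which gives \emph{the exact
asymptotics of the isospectral profile of every irreducible symmetric measure on
these groups.} It may be compared with \cite[Theorem 6.8]{BBP}, where the profile
is found up to constants for mixtures of Haar measures on locally finite groups,
under a regularity condition on the weights. In our groups the regularity is a
conclusion.

The groups are locally-finite-by-cyclic limits of virtually free groups, and are
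variants of the amenable lacunary hyperbolic groups of Olshanskii, Osin and Sapir
\cite[Section 3.5]{OOS}. Related groups were used by Gromov
\cite[Section 8.2]{Gro} and by Erschler and Zheng \cite{EZ} to prescribe
F{\o}lner functions. Brieussel and Zheng \cite{BZ} prescribe the return
probability of the simple random walk. In these works the group is chosen to fit
the function, whereas here the group is fixed first.

\section{Convolution powers on amenable groups.}

Let $G$ be a non-compact, $\sigma$-compact, locally compact group with right Haar
measure $m$. (A strictly positive probability density can exist only if $G$ is
$\sigma$-compact.) As in \cite[Proposition 2.1]{BBP}, where the idea is credited
to Saloff-Coste, we use mixtures of more and more spread out measures. Matching
lower bounds are obtained by inserting a F{\o}lner set between any two
consecutive components.

\begin{pro}\label{pro:spread}
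Let $K\subset G$ be compact and $s>0$. There is a symmetric, compactly supported
probability measure $\nu$, with a density which is positive on $K$, such that
\[
\nu(xUy)\le C_Ue^{-s}
\]
for all $x,y\in G$ and all relatively compact Borel sets $U$. Here $C_U$ depends
only on $U$. If $G$ is unimodular, the density is at most $e^{-s}$.
\end{pro}

\begin{proof}
If $G$ is unimodular, take the normalized Haar measure on a compact symmetric set
containing $K$ and of measure at least $e^s$. Otherwise, let
$\chi:G\to\mathbb R$ be the logarithm of the modular function. Choose an open,
symmetric, relatively compact set containing $K\cup\{e\}$ on which $\chi$ is not
identically zero. Let $\nu'$ be the symmetrization of the normalized Haar measure
on this set. The image of $\nu'$ under $\chi$ is not a point mass. By the
Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet}, for large $l$ the image of
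$\nu=\nu'^{*l}$ gives mass at most $e^{-s}$ to every interval of length one.
Finally, $\chi(xUy)$ is a translate of the bounded set $\chi(U)$.
\end{proof}

Fix a compact neighbourhood $U_0$ of $e$. For a compact set $\Omega$, let
$N(\Omega)$ be the least number of right translates of $U_0$ that cover
$\Omega^{-1}\Omega$.

\begin{pro}\label{pro:lower}
Let $\mu$ be a symmetric probability measure whose support contains $e$, and let
$U$ be a Borel neighbourhood of $e$. There is $c>0$ such that, for all $n\ge4$ and
all compact $\Omega$ of positive measure,
\[
\mu^{*n}(U)\ge\frac{c\,\theta^n}{N(\Omega)},\qquad\text{where}\quad
\theta=\int\frac{m(\Omega\cap\Omega g^{-1})}{m(\Omega)}\,d\mu(g).
\]
\end{pro}

\begin{proof}
The operator $Pf(x)=\int f(xg)\,d\mu(g)$ is self-adjoint on $L^2(m)$. For even
$l$, the spectral theorem and Jensen's inequality give
\[
\theta^l\le\frac{(P^l1_\Omega,1_\Omega)}{m(\Omega)}
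\le\mu^{*l}(\Omega^{-1}\Omega).
\]
Let $W$ be an open symmetric neighbourhood of $e$ with $W^5\subset U$. Partition
$\Omega^{-1}\Omega$ into at most $CN(\Omega)$ Borel pieces, each contained in a
right translate of $W$, where $C$ depends only on $W$ and $U_0$. If two
independent variables $X,X'$ of law $\mu^{*l}$ fall in the same piece, then
$XX'^{-1}\in W^2$. By the Cauchy--Schwarz inequality,
$\mu^{*2l}(W^2)\ge\theta^{2l}/(CN(\Omega))$. Write $n=2l+i$, with $l$ even and
$0\le i\le3$, and use $\mu^{*n}(U)\ge\mu^{*2l}(W^2)\mu(W)^3$.
\end{proof}

\begin{thm}\label{thm:amenable}
Assume that $G$ is amenable. There is an increasing sequence of integers $(s_k)$
with the following property. Let $R:\mathbb N\to(0,\infty)$ be non-increasing,
with $R(n)\to0$ and $R(s_{k+1})\sim R(s_k)$. Then there is a symmetric probability
measure $\mu$ with a strictly positive density $M$ such that
\[
-\log\mu^{*n}(U)\sim nR(n)
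\]
for every relatively compact Borel neighbourhood $U$ of $e$. If $G$ is unimodular,
then also $-\log\|M^{*n}\|_\infty\sim nR(n)$. The statement remains true if $\sim$
is replaced by $\asymp$ in both the hypothesis and the conclusions.
\end{thm}

\begin{proof}
Let $(K_k)$ be an increasing sequence of compact sets with union $G$, and put
$s_1=1$. Given $s_k$, let $\nu_k$ be the measure of Proposition \ref{pro:spread}
for $K_k$ and $s_k$. By F{\o}lner's condition \cite{EG}, there is a compact set
$\Omega_k$ of positive measure such that
\[
m(\Omega_k\cap\Omega_kg^{-1})\ge(1-1/k!)\,m(\Omega_k)
\qquad\text{for all }g\in\bigcup_{j\le k}\supp\nu_j.
\]
Choose an integer $s_{k+1}>s_k$ with $s_{k+1}\ge k!\,(1+\log N(\Omega_k))$.

Given $R$, put $\sigma_0=1$, $\sigma_k=\min\{R(s_k),1/2\}$ and
\[
\mu=\sum_{k\ge1}(\sigma_{k-1}-\sigma_k)\nu_k .
\]
Infinitely many weights are positive, so the density of $\mu$ is positive
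everywhere. Let $s_{k+1}\le n<s_{k+2}$ and expand $\mu^{*n}$. The terms involving
only $\nu_1,\dots,\nu_{k+1}$ have total weight $(1-\sigma_{k+1})^n$. Every other
convolution product gives $U$ mass at most $C_Ue^{-s_{k+2}}$. Hence
\[
\mu^{*n}(U)\le(1+C_U)e^{-n\sigma_{k+1}}.
\]
In the unimodular case the same argument gives
\[
\mu^{*n}(U)/m(U)\le\|M^{*n}\|_\infty\le2e^{-n\sigma_{k+1}}.
\]
On the other hand, Proposition \ref{pro:lower} applies to $\Omega_k$ with
$\theta\ge(1-\sigma_k)(1-1/k!)$. Therefore
\[
\sigma_{k+1}-O(1/k!)\le-\frac1n\log\mu^{*n}(U)\le(1+o(1))\sigma_k+O(1/k!),
\]
and likewise for $\|M^{*n}\|_\infty$. Under either hypothesis $\sigma_k$ decreases
at most geometrically, so $1/k!=o(\sigma_{k+1})$. Since
$\sigma_{k+2}\le R(n)\le\sigma_{k+1}$ for large $k$, the theorem follows.
\end{proof}

\begin{cor}
If $F$ is positive and $F(n)=o(n)$, the function $R$ in Theorem
\ref{thm:amenable} can be chosen so that $nR(n)/F(n)\to\infty$.
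\end{cor}

\begin{proof}
Put $\rho_j=\sup_{n\ge s_j}\sqrt{F(n)/n}$, and let
$R=k^{-1}\max_{j\le k}j\rho_j$ on $[s_k,s_{k+1})$. Then $R(n)\ge\sqrt{F(n)/n}$,
$R\to0$, and $k/(k+1)\le R(s_{k+1})/R(s_k)\le1$.
\end{proof}

From now on all groups are countable. We shall use the following form of the
classical arguments relating return probabilities to isospectral profiles
\cite{Cou,CG}.

\begin{pro}\label{pro:nash}
Let $\mu$ be a symmetric probability measure, $f$ a finitely supported unit vector
of $\ell^2(G)$, and $v\ge1$. For even $n\ge2$,
\[
\frac{(1-\cE_\mu(f))^n}{|\supp f|}\le\mu^{*n}(e)
\le3\sqrt n\,\bigl(e^{-n\Lambda_\mu(v)}+2/v\bigr).
\]
\end{pro}

\begin{proof}
The first bound follows from
$(Pf,f)^n\le(P^nf,f)\le\|f\|_1^2\,\mu^{*n}(e)$. For the second, put
$\mu_s=e^{-s}\sum_ks^k\mu^{*k}/k!$ and $w(s)=\|\mu_s\|_2^2=\mu_{2s}(e)$. The
function $(\mu_s-1/v)_+$ is supported on at most $v$ points, and its squared norm
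is at least $w(s)-2/v$. Thus
\[
w'(s)=-2\cE_\mu(\mu_s)\le-2\Lambda_\mu(v)(w(s)-2/v),
\]
and $\mu_n(e)\le e^{-n\Lambda_\mu(v)}+2/v$. The term $k=n$ in the series for
$\mu_n(e)$ is at least $\mu^{*n}(e)/(3\sqrt n)$.
\end{proof}

\section{Convolution powers on solvable groups.}

Condition \eqref{eq:slow} was needed because $\Omega_k$ may be much larger than
the support of $\nu_k$. \emph{In a solvable group the two sizes can be made to
agree on the logarithmic scale.} We first show why this suffices. The upper bound
on the return probability in the next proof is the Legendre transform argument of
\cite[Section 2]{BBP}.

\begin{pro}\label{pro:criterion}
Let $\nu$ be a symmetric strictly positive probability measure on $G$. Let
$B_1\subset B_2\subset\cdots$ be finite symmetric sets such that
$h_k=\log|B_k|$ satisfies $h_k\to\infty$ and $h_{k+1}\sim h_k$. Let $F$ be a rate,
and let $F_0\ge0$ satisfy $\delta=\limsup F_0(n)/F(n)<\infty$. Assume that, for all
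large $n$ and all $k$ with $h_k\le n$, there is a unit vector $f\ge0$ with
\begin{equation}\label{eq:criterion}
\log|\supp f|+n\Bigl(\cE_\nu(f)+\max_{b\in B_k}E_b(f)\Bigr)\le h_k+F_0(n).
\end{equation}
Then some symmetric strictly positive probability measure $\mu$ satisfies
\[
(1-o(1))F(n)\le-\log\mu^{*n}(e)\le(1+\delta+o(1))F(n).
\]
\end{pro}

\begin{proof}
The function $\sigma(h)=\sup_{x\ge1}(F(x)-h)/x$ is positive and decreases to zero.
We have $F(n)\le h+n\sigma(h)$ for all $h$. Equality holds when $h$ is the
intercept $y_n$ of a supporting line of $F$ at $n$. Moreover $y_n\le F(n)$, and
$y_n\to\infty$ because $F$ is unbounded and its slopes tend to zero. Put
$\sigma_k=\sigma(h_k)$. After discarding finitely many $B_k$ we have
$\sigma_1<1$, and we define
\[
\mu=(1-\sigma_1)\nu+\sum_{k\ge2}(\sigma_{k-1}-\sigma_k)\frac{1_{B_k}}{|B_k|}.
\]

Give $\nu$ the index $1$, and let $\kappa$ be the largest index used in $n$ steps.
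Then $\mathbb P(\kappa\le k)\le e^{-n\sigma_k}\le e^{h_k-F(n)}$. Consequently
\[
\mu^{*n}(e)\le|B_1|\,\mathbb E\,e^{-h_\kappa}
=|B_1|\int_0^\infty e^{-y}\,\mathbb P(h_\kappa\le y)\,dy
\le|B_1|(1+F(n))e^{-F(n)}.
\]

For the reverse bound, let $n$ be large and even, and let $k$ be the first index
with $h_k\ge y_n$. Then $h_k\sim y_n$, so
$h_k+n\sigma_k\le(1+o(1))F(n)$. Let $f$ satisfy \eqref{eq:criterion}, and let
$\eta$ be the quantity in parentheses there. Since $f\ge0$, we have $E_g(f)\le2$
for all $g$. Hence $\cE_\mu(f)\le\eta+\sigma_k=o(1)$. Proposition \ref{pro:nash}
gives
\[
-\log\mu^{*n}(e)\le\log|\supp f|+(1+o(1))n(\eta+\sigma_k)
\le(1+\delta+o(1))F(n).
\]
For odd $n$, use $\mu^{*n}(e)\ge\mu(e)\mu^{*(n-1)}(e)$.
\end{proof}

Let $V$ be an abelian normal subgroup of $G$. We write $V$ additively and put
$y\cdot b=yby^{-1}$ for $y\in G$ and $b\in V$. For a positive integer $c$, the
$c$-fold sumset of $B\subset V$ is denoted by $cB$.

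\begin{pro}\label{pro:average}
Let $f_0$ be a unit vector with finite support $T$, and let $U\subset V$ be finite
and non-empty. There is a unit vector $f\ge0$ such that $|\supp f|\le|U||T|$,
$E_g(f)\le E_g(f_0)$ for all $g\in G$, and
\[
E_b(f)\le\max_{y\in T}\frac{|(U+y\cdot b)\triangle U|}{|U|}
\qquad\text{for all }b\in V.
\]
\end{pro}

\begin{proof}
Put $f(x)^2=|U|^{-1}\sum_{z\in U}|f_0(z^{-1}x)|^2$. The bound on $E_g(f)$ is the
triangle inequality in $\ell^2(U)$. Next, $f^2$ is a convex combination of the
uniform measures on the sets $Uy$, $y\in T$, and $Uyb=(U+y\cdot b)y$. The last
assertion follows from $|\alpha-\beta|^2\le|\alpha^2-\beta^2|$ for
$\alpha,\beta\ge0$.
\end{proof}

\begin{thm}\label{thm:polycyclic}
Let $G$ be infinite and virtually polycyclic. Put $F_G(n)=\log n$ if $G$ is
virtually nilpotent, and $F_G(n)=n^{1/3}$ otherwise. Let $F$ be a rate.
\begin{enumerate}
\item Some irreducible measure realizes $F$ up to constants if and only if
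$F_G=O(F)$.
\item If $F_G=o(F)$, some irreducible measure realizes $F$.
\end{enumerate}
In both cases the measure can be taken strictly positive.
\end{thm}

\begin{proof}
Let $S$ be a torsion-free polycyclic normal subgroup of finite index, nilpotent if
$G$ is virtually nilpotent. Let $V$ be the centre of $S$ in the nilpotent case,
and the last non-trivial derived subgroup of $S$ otherwise. Then $V\cong\Z^d$,
$d\ge1$, is normal in $G$. Put $B_k=[-k,k]^d$, and let $\nu$ be symmetric and
strictly positive with finite second moment.

Tessera \cite{Tes} proved that, in a polycyclic group, the ball of radius $r$
supports a unit vector $f_0$ with $E_s(f_0)\le C/r^2$ for each generator $s$.
Copying this vector onto the cosets of $S$ gives the same statement for $G$. Thus
$\cE_\nu(f_0)\le C/r^2$. The elements of the ball act on $\Z^d$ with norm at most
$A(r)$, where $A(r)=e^{Cr}$ in general and $A(r)=C$ in the virtually nilpotent
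case. Apply Proposition \ref{pro:average} to the cube $U$ of radius
$\lceil kr^2A(r)\rceil$. For $r\ge2$, the left side of \eqref{eq:criterion} is at
most
\[
h_k+C(r+n/r^2),\qquad\text{respectively}\qquad h_k+C(\log r+n/r^2).
\]
Taking $r=n^{1/3}$, respectively $r=n^{1/2}$, we can apply Proposition
\ref{pro:criterion} with $F_0=CF_G$.

The necessity in (1) is known. Every irreducible measure on an infinite finitely
generated group satisfies $\mu^{*n}(e)\le Cn^{-1/2}$; see \cite[Section 1]{BBP}.
If $G$ is not virtually nilpotent, it has exponential growth \cite{Wol}. The
isoperimetric inequality of \cite{CS} and Cheeger's inequality then give
$\Lambda_\mu(v)\ge c/\log^2v$ for $v\ge2$. Now use Proposition \ref{pro:nash} with
$\log v=n^{1/3}$.
\end{proof}

In a general solvable group, the conjugates of a cyclic subgroup of $V$ can be
independent, and the sets $B_k$ must be chosen more carefully. By a \emph{rank
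function} we mean a non-decreasing, left-invariant function $r$ on the finite
subsets of $G$ such that $r(\emptyset)=0$ and
\[
r(X\cup Y)+r(X\cap Y)\le r(X)+r(Y).
\]
The next statement is an analogue of the amenability of modules over amenable
groups \cite{Bar}. We need one set which works for all $r$ at once.

\begin{pro}\label{pro:rank}
Let $G$ be virtually solvable, $T\subset G$ finite, and $\eps>0$. There is a finite
non-empty $\Omega\subset G$ such that $r(T\Omega)\le(1+\eps)r(\Omega)$ for every
rank function $r$.
\end{pro}

\begin{proof}
The quantity $r(X|Y)=r(X\cup Y)-r(Y)$ is subadditive in $X$, non-increasing in
$Y$, and satisfies $r(X|Z)\le r(X|Y)+r(Y|Z)$. Hence
$d_\Omega(y)=r(y\Omega|\Omega)$ is symmetric and subadditive on $G$, and
$r(T\Omega)\le r(\Omega)+\sum_{y\in T}d_\Omega(y)$. It therefore suffices to make
$d_\Omega$ small compared with $r(\Omega)$ on any given finite part of a
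generating set.

The conclusion holds for the trivial group and passes to increasing unions. So it
is enough to pass from a normal subgroup $H$ to $G$ when $G/H$ is finite or
infinite cyclic. We take $\Omega=X\Omega'$ with $\Omega'\subset H$, so that
$r(\Omega')\le r(\Omega)$.

If $G/H$ is finite, let $X$ be a transversal. Writing $yx=x'h(y,x)$ with
$x'\in X$ and $h(y,x)\in H$, we get
$d_\Omega(y)\le\sum_{x\in X}d_{\Omega'}(h(y,x))$. This is small for a suitable
$\Omega'$.

If $G/H$ is infinite cyclic, generated by the class of $z$, let
$X=X_m=\{e,z,\dots,z^{m-1}\}$. For $h\in H$ we have
$d_\Omega(h)\le\sum_{x\in X}d_{\Omega'}(x^{-1}hx)$. The increments
$r(z^m\Omega'|X_m\Omega')$ of $m\mapsto r(X_m\Omega')$ are non-increasing, because
$X_{m+1}\supset zX_m$. Hence $d_\Omega(z)\le r(\Omega)/m$. Choose first $m$ and
then $\Omega'$.
\end{proof}

\begin{pro}\label{pro:chain}
Let $G$ be virtually solvable and let $V$ be infinite. There are finite symmetric
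sets $B_1\subset B_2\subset\cdots\subset V$ and finite non-empty sets
$U_k\subset V$ such that $h_k=\log|B_k|\to\infty$, $h_{k+1}\sim h_k$,
$\log|U_k|\le(1+o(1))h_k$, and, for every $y\in G$,
\[
\max_{b\in B_k}|(U_k+y\cdot b)\triangle U_k|/|U_k|\to0.
\]
\end{pro}

\begin{proof}
We use two results of Ruzsa on finite non-empty subsets of an abelian group
\cite[Chapter 2]{TV}. First, $|C||A-B|\le|A-C||C-B|$. Second, $A$ is covered by at
most $|A+B|/|B|$ translates of $B-B$.

If $V$ has an element $x$ of infinite order, put $P_l=\{ix:|i|\le l\}$. Otherwise,
take a strictly increasing chain of finite subgroups starting at $\{0\}$, in which
each term $H$ is followed by a term $H+\langle x\rangle$. Interpolate between
these by the sets $H+\{ix:|i|\le m\}$. In both cases we get symmetric sets
$\{0\}=P_0\subset P_1\subset\cdots$ with $|P_l|\to\infty$, such that $P_{l+1}$ is
covered by three translates of $P_l$, and $cP_l$ by $2c$ translates. For finite
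$X\subset G$, put $P_l(X)=\sum_{y\in X}y\cdot P_l$. Then
\begin{equation}\label{eq:cover}
\begin{gathered}
P_{l+1}(X)\text{ is covered by }3^{|X|}\text{ translates of }P_l(X),\\
cP_l(X)\text{ is covered by }(2c)^{|X|}\text{ translates of }P_l(X).
\end{gathered}
\end{equation}

Let $r_l(X)=\log|P_l(X)|$. By Ruzsa's first inequality and \eqref{eq:cover},
\[
|P_l(X\cap Y)||P_l(X\cup Y)|\le|2P_l(X)||2P_l(Y)|
\le4^{|X|+|Y|}|P_l(X)||P_l(Y)|.
\]
Also $1\le r_l(X)/\log|P_l|\le|X|$ for $l\ge1$ and $X\ne\emptyset$. Hence every
pointwise limit point of $r_l/\log|P_l|$, as $l\to\infty$, is a rank function.
Let $e\in T_1\subset T_2\subset\cdots$ be finite sets with union $G$. Proposition
\ref{pro:rank} and compactness give sets $\Omega_j$ with
$r_l(T_j\Omega_j)\le(1+1/j)r_l(\Omega_j)$ for all large $l$. By the covering lemma
and \eqref{eq:cover}, there is $C_j$ such that, for all $l\ge0$ and $c\ge1$,
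\begin{equation}\label{eq:cover2}
cP_l(T_j\Omega_j)\text{ is covered by }(2c)^{C_j}|P_l(\Omega_j)|^{1/j}
\text{ translates of }P_l(\Omega_j).
\end{equation}

We now choose integers $l_1,l_2,\dots$ inductively. Put
$S_j=\sum_{i\le j}P_{l_i}(\Omega_i)$. The sequence $(B_k)$ lists, for
$j=1,2,\dots$ in turn, the sets
\[
B=S_j+P_l(\Omega_{j+1}),\qquad 0\le l<l_{j+1}.
\]
For such a set, $h=\log|B|\ge\log|P_{l_j}|$, and the next set in the list has at
most $3^{|\Omega_{j+1}|}|B|$ elements. Put $D=\bigcup_{y\in T_j}y\cdot B$ and
$D'=\bigcup_{y\in T_j}y\cdot S_{j-1}$. Then
\[
D\subset D'+P_{l_j}(T_j\Omega_j)+P_l(T_{j+1}\Omega_{j+1}),
\qquad |cD'|\le(2c)^{|D'|}.
\]
By \eqref{eq:cover2}, $|cD|\le(2c)^{C'_j}|B|^{1+2/j}$, where $C'_j$ depends on
neither $l_j$ nor $l$. Choose $l_j$ so large that every $h\ge\log|P_{l_j}|$
satisfies
\[
|\Omega_{j+1}|\log3\le h/j,\qquad C'_j\log(2h^2+4)\le h/j.
\]
This ensures that $h_k\to\infty$ and $h_{k+1}\sim h_k$. It also gives
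$\log|cD|\le(1+3/j)h\le4h$ for $c\le\lceil h^2\rceil+1$. So some
$c\le\lceil h^2\rceil$ satisfies $|(c+1)D|\le e^{4/h}|cD|$. Associate to $B$ the
set $U=cD$. Since $0\in D$, we have $|(U+z)\triangle U|\le2(e^{4/h}-1)|U|$ for all
$z\in D$, as required.
\end{proof}

\begin{thm}\label{thm:solvable}
Let $G$ be an infinite countable virtually solvable group. There is a function
$F_0(n)=o(n)$ such that every rate $F$ with $F_0=o(F)$ is realized by a symmetric
strictly positive probability measure on $G$.
\end{thm}

\begin{proof}
Take the last infinite term of the derived series of a solvable normal subgroup of
finite index. Its commutator subgroup $H$ is finite and normal in $G$. A measure
on $G/H$ can be lifted uniformly to the fibres, which divides its return
probabilities by $|H|$. So we may assume that $G$ has an infinite abelian normal
subgroup $V$.

Fix a symmetric strictly positive $\nu$, and take $B_k$ and $U_k$ from Proposition
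\ref{pro:chain}. For $\eps>0$, amenability gives a finitely supported unit vector
$f_0$ with $\cE_\nu(f_0)\le\eps/2$. For all large $k$, Proposition
\ref{pro:average} then gives a unit vector $f\ge0$ with
\[
\log|\supp f|\le(1+\eps)h_k+C(\eps),\qquad
\cE_\nu(f)+\max_{b\in B_k}E_b(f)\le\eps.
\]
Since the $B_k$ increase, this holds for all $k$ after enlarging $C(\eps)$. Thus
\eqref{eq:criterion} holds with
$F_0(n)=1+\inf_{\eps>0}(C(\eps)+2\eps n)=o(n)$, and Proposition
\ref{pro:criterion} applies with $\delta=0$.
\end{proof}

\section{A class of locally-finite-by-cyclic groups.}\label{sec:group}

We construct finite groups $L_n=\langle a_1,\dots,a_n\rangle$ such that both
$a_i\mapsto a_i$ and $a_i\mapsto a_{i+1}$ define embeddings $L_{n-1}\to L_n$.
Start with $L_0=\{e\}$, $L_1=\Z/2\Z$ and $v_0=1$. Once $L_n$ is known, choose any
integer
\begin{equation}\label{eq:vn}
v_n\ge\max\{v_{n-1}+1,\ n|L_n|\}.
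\end{equation}
Let $L_n'$ be a copy of $L_n$ with generators $a_2,\dots,a_{n+1}$. Amalgamate
$L_n$ and $L_n'$ along $\langle a_2,\dots,a_n\rangle$. The amalgam is virtually
free \cite{Ser}, hence residually finite. Let $L_{n+1}$ be a finite quotient such
that the quotient map is injective on the set of products of at most $v_n$
elements of $L_n\cup L_n'$. In particular, both factors embed in $L_{n+1}$, and
their images intersect in $\langle a_2,\dots,a_n\rangle$.

For each finite interval $I\subset\Z$, let $L_I$ be a copy of $L_{|I|}$ with
generators $a_i$, $i\in I$. The direct limit $L$ of these groups is locally
finite, and $a_i\mapsto a_{i+1}$ is an automorphism of $L$. We define
\[
G=L\rtimes\langle t\rangle,\qquad ta_it^{-1}=a_{i+1},
\]
where $t$ has infinite order. This group is elementary amenable and is generated
by $t$ and $a=a_0$.

\begin{pro}
For all finite intervals $I,J$ we have $L_I\cap L_J=L_{I\cap J}$.
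\end{pro}

\begin{proof}
We use induction on the length of the smallest interval $[p,q]$ containing
$I\cup J$. We may assume that $p\in I\setminus J$ and $q\in J\setminus I$. With
$H=[p+1,q-1]$, the construction gives
$L_I\cap L_J\subset L_{[p,q-1]}\cap L_{[p+1,q]}=L_H$. By induction,
$L_I\cap L_H\cap L_J=L_{I\cap H}\cap L_J=L_{I\cap J}$.
\end{proof}

Thus each $\xi\in L$ has a smallest interval $I(\xi)$ with $\xi\in L_{I(\xi)}$. It
is empty only for $\xi=e$.

For $\Xi\subset L$ and $n\ge1$, define a graph $X_n(\Xi)$ as follows. Its vertices
of \emph{level} $i\in\Z$ are the pairs $(i,\xi L_{(i,i+n]})$ with $\xi\in\Xi$. Its
edges between levels $i$ and $i+1$ are the pairs $(i,\xi L_{(i+1,i+n]})$ with
$\xi\in\Xi$. Such an edge joins the two vertices whose cosets contain its own.
Each $\xi\in\Xi$ determines a line $\ell_\xi$ with one vertex on each level.

\begin{pro}\label{pro:forest}
If $|\Xi|\le v_n$, then $X_n(\Xi)$ is a forest.
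\end{pro}

\begin{proof}
Suppose not. Among all cycles in all the graphs $X_m(\Xi)$, $m\ge n$, choose one
that meets the fewest levels.

Assume that it meets only the levels $i$ and $i+1$. Put $H=L_{(i+1,i+m]}$, and let
$\xi_1H,\dots,\xi_cH$ be its successive edges. Then $c\le|\Xi|\le v_m$. The
elements $\xi_s^{-1}\xi_{s+1}$, with indices modulo $c$, lie alternately in
$L_{(i,i+m]}\setminus H$ and $L_{(i+1,i+m+1]}\setminus H$. Their product is
non-trivial in the amalgam, by the normal form theorem, but trivial in $L$. This
contradicts the choice of $L_{m+1}$.

So the cycle meets at least three levels. Assign to each edge
$(i,\xi L_{(i+1,i+m]})$ of $X_m(\Xi)$ the vertex $(i,\xi L_{(i,i+m+1]})$ of
$X_{m+1}(\Xi)$. Consider two consecutive edges of the cycle, meeting at a vertex
$(i+1,\xi L_{(i+1,i+m+1]})$. If they lie between the same two levels, they are
assigned the same vertex. Otherwise their images are joined in $X_{m+1}(\Xi)$ by
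the edge $(i,\xi L_{(i+1,i+m+1]})$. Distinct vertices of the cycle give distinct
edges in this way. We obtain a non-trivial closed walk in $X_{m+1}(\Xi)$ without
repeated edges. It contains a cycle and meets one level fewer, a contradiction.
\end{proof}

For an interval $W$, let $W^\circ$ denote $W$ without its endpoints. The next
proposition is what we shall use about small subsets of $L$.

\begin{pro}\label{pro:window}
Let $|\Xi|\le v_n$. One can assign to each $\xi\in\Xi$ an interval $W_n(\xi)$ of
cardinality $n$ so that, for distinct $\xi,\eta\in\Xi$ and $I=I(\xi^{-1}\eta)$:
\begin{enumerate}
\item[(a)] if $|I|\le n$, then $I\subset W_n(\xi)$ or $I\subset W_n(\eta)$;
\item[(b)] if $I\subset W_n(\xi)^\circ$, then $W_n(\eta)=W_n(\xi)$.
\end{enumerate}
\end{pro}

\begin{proof}
Choose a root in each component of $X_n(\Xi)$. The line $\ell_\xi$ has a unique
vertex nearest to the root, which we call its top. Every other vertex of the line
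has its parent on the line. If the top has level $i$, put $W_n(\xi)=(i,i+n]$.

The lines $\ell_\xi$ and $\ell_\eta$ meet on level $i$ exactly when
$I\subset(i,i+n]$. If $|I|\le n$, they do meet, and their common vertex nearest to
the root is the top of at least one of them. This proves (a). In (b), the top of
$\ell_\xi$ and its two neighbours on $\ell_\xi$ all lie on $\ell_\eta$. Neither
neighbour is its parent, so it is also the top of $\ell_\eta$.
\end{proof}

\section{Isospectral profile of an arbitrary measure.}

Let $\mu$ be any irreducible symmetric probability measure on the group $G$ of
Section \ref{sec:group}. Constants in this section may depend on $\mu$, but not on
$n$, $f$ or $g$. Writing $a$ and $t$ as products of elements of $\supp\mu$, we get
\begin{equation}\label{eq:compare}
E_a(f)+E_t(f)\le C\cE_\mu(f).
\end{equation}

For $g=\gamma t^j$ with $\gamma\in L$, put $\pi(g)=j$ and $I_g=I(\gamma)$. If
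$x=\xi t^i$, then
\begin{equation}\label{eq:step}
xg=\eta t^{i+j},\qquad\text{where}\quad I(\xi^{-1}\eta)=i+I_g.
\end{equation}
Let $J_g$ be the smallest interval containing $I_g\cup\{0,j\}$. For given $n$, put
$A_g=\{r\in\Z:r+J_g\subset[1,n]\}$. We have $I_{g^{-1}}=I_g-j$ and
$A_{g^{-1}}=A_g+j$. Hence the matrix
\[
Q_n(r,r')=\mu\{g:\ r\in A_g,\ \pi(g)=r'-r\},\qquad 1\le r,r'\le n,
\]
is symmetric. Its entries are non-negative, so its largest eigenvalue is its norm.
We define
\[
\lambda_n=\lambda_n(\mu)=1-\|Q_n\|.
\]
\emph{We shall see that these numbers determine the isospectral profile
asymptotically.}

Real functions $\phi$ on $[1,n]$ are extended by zero to $\Z$. With $j=\pi(g)$, put
\begin{align}
q_g^\circ(\phi)&=\frac12\sum_{r\in A_g}(\phi(r)-\phi(r+j))^2,\notag\\
q_g(\phi)&=q_g^\circ(\phi)
+\frac12\sum_{r\notin A_g}\bigl(\phi(r)^2+\phi(r+j)^2\bigr)\label{eq:qg}\\
&=\|\phi\|^2-\sum_{r\in A_g}\phi(r)\phi(r+j).\notag
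\end{align}
Then $q=\sum_g\mu(g)q_g$ is the quadratic form of $1-Q_n$. Define
$f_\phi(\xi t^r)=|L_n|^{-1/2}\phi(r)$ for $\xi\in L_{[1,n]}$, and $f_\phi=0$
elsewhere. By \eqref{eq:step},
\begin{equation}\label{eq:test}
\|f_\phi\|_2=\|\phi\|,\qquad\cE_\mu(f_\phi)=q(\phi),\qquad
|\supp f_\phi|\le n|L_n|.
\end{equation}
In particular $\lambda_n>0$ and $\Lambda_\mu(v_n)\le\lambda_n$. The sequence
$\lambda_n$ is non-increasing, because the entries of $Q_n$ increase with $n$. A
constant $\phi$ gives $\lambda_n\le\sum_g\mu(g)\min\{1,|J_g|/n\}\to0$.

\begin{pro}\label{pro:project}
Let $f\ge0$ be a unit vector with $|\supp f|\le v_{n+2}$. There is a function
$\phi$ on $[1,n]$ such that $\|\phi\|^2\ge1-C\cE_\mu(f)$ and, for all $g\in G$ and
$\eps>0$,
\begin{align}
q_g^\circ(\phi)&\le\tfrac12E_g(f),\label{eq:inner}\\
q_g(\phi)&\le(\tfrac12+\eps)E_g(f)+C_\eps\cE_\mu(f).\label{eq:full}
\end{align}
\end{pro}

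\begin{proof}
Choose $\Xi\subset L$ with $|\Xi|\le v_{n+2}$ such that $f$ is supported in
$Y=\{\xi t^i:\xi\in\Xi,\ i\in\Z\}$. Proposition \ref{pro:window} provides intervals
$W_p(\xi)$ for every $p\ge n+2$. We write $E_g=E_g(f)$ and
$\ms(A)=\sum_{x\in A}f(x)^2$.

\emph{Step 1: little mass lies at the ends of the intervals or beyond them.}
Suppose that $I_g\ne\emptyset$, and put $p=\max\{n+2,|I_g|\}$. For each
$\xi\in\Xi$, the integers $i$ with $i+I_g\subset W_p(\xi)$ form a non-empty finite
interval. Let $S_g$ be the set of those $\xi t^i\in Y$ for which $i$ is an endpoint
of this interval. Let $O_g$ be the set of those for which $i$ lies outside it.

If $x\in O_g$ and $xg\in Y$, then $xg\in S_{g^{-1}}$, by \eqref{eq:step} and both
parts of Proposition \ref{pro:window}. Hence
\begin{equation}\label{eq:O}
\ms(O_g)\le2E_g+2\ms(S_{g^{-1}}).
\end{equation}
If $i$ is the right endpoint for $\xi$ and $1\le s\le k$, then
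\[
f(\xi t^i)^2\le2f(\xi t^{i+s})^2+2k\sum_{l\ge i}(f(\xi t^{l+1})-f(\xi t^l))^2.
\]
Average over $s$, do the same at the left endpoint, and sum over $\xi$. This gives
$\ms(S_g)\le\frac2k\ms(O_g)+2kE_t$. Combining this with \eqref{eq:O}, for both $g$
and $g^{-1}$, we obtain
\begin{equation}\label{eq:S}
\ms(S_g)+\ms(S_{g^{-1}})\le\frac{16}kE_g+8kE_t\qquad\text{for all integers }k\ge8.
\end{equation}
When $I_g=\emptyset$ we put $S_g=\emptyset$.

\emph{Step 2: definition of $\phi$.} For $x=\xi t^i\in Y$, put
$u(x)=i-\min W_{n+2}(\xi)$. Thus $u(x)\in[1,n]$ means that
$i\in W_{n+2}(\xi)^\circ$. Define
\[
\phi(r)=\ms(\{u=r\})^{1/2},\qquad1\le r\le n.
\]
The set $Z=\{x\in Y:u(x)\notin[1,n]\}$ equals $O_a\cup S_a$. By \eqref{eq:O},
\eqref{eq:S} and \eqref{eq:compare},
\begin{equation}\label{eq:Z}
1-\|\phi\|^2=\ms(Z)\le C\cE_\mu(f).
\end{equation}
Let $j=\pi(g)$. Proposition \ref{pro:window}(b) shows that, for $r\in A_g$ and
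$x,xg\in Y$,
\begin{equation}\label{eq:match}
u(x)=r\iff u(xg)=r+j.
\end{equation}
Consequently the sets $\{x:u(x)=r\}\cup\{x:u(xg)=r+j\}$, $r\in A_g$, are pairwise
disjoint. On the set with index $r$, the functions $f$ and $x\mapsto f(xg)$ have
norms $\phi(r)$ and $\phi(r+j)$. The triangle inequality gives \eqref{eq:inner}.

\emph{Step 3: proof of \eqref{eq:full}.} We have $\frac12E_g=1-\sum_xf(x)f(xg)$. By
\eqref{eq:match} and the Cauchy--Schwarz inequality, the terms with $u(x)\in A_g$
contribute at most $\sum_{r\in A_g}\phi(r)\phi(r+j)$ to this sum. Every other
non-zero term satisfies
\begin{equation}\label{eq:bad}
x\in Z\cup S_g\qquad\text{or}\qquad xg\in Z\cup S_{g^{-1}}.
\end{equation}
Indeed, let $x=\xi t^i$ and $xg=\eta t^{i+j}$ lie in $Y$, and suppose that
\eqref{eq:bad} fails. If $I_g=\emptyset$, then $u(x)$ and $u(x)+j=u(xg)$ lie in
$[1,n]$, so $u(x)\in A_g$. Otherwise, by Proposition \ref{pro:window}(a), $i+I_g$
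lies in $W_p(\xi)$ or in $W_p(\eta)$. Since \eqref{eq:bad} fails, it avoids the
endpoints of that interval. So $|I_g|<p$, which forces $p=n+2$, and the two
intervals coincide by (b). Thus $u(x)+I_g$, $u(x)$ and $u(x)+j$ all lie in $[1,n]$,
and again $u(x)\in A_g$.

To the terms satisfying \eqref{eq:bad} we apply
\[
\alpha\beta\le\frac\eps2(\alpha-\beta)^2
+\Bigl(1+\frac1{2\eps}\Bigr)\min\{\alpha,\beta\}^2,\qquad\alpha,\beta\ge0.
\]
Since $\|\phi\|\le1$, this yields
\[
q_g(\phi)\le\frac{1+\eps}2E_g
+\Bigl(1+\frac1{2\eps}\Bigr)\bigl(2\ms(Z)+\ms(S_g)+\ms(S_{g^{-1}})\bigr).
\]
Now use \eqref{eq:Z}, \eqref{eq:compare}, and \eqref{eq:S} with $k$ large in terms
of $\eps$.
\end{proof}

Averaging \eqref{eq:full} over $g$ already gives
$\Lambda_\mu(v_{n+2})\ge c\lambda_n$ for large $n$. To reach the constant $1$, we
shall remove from $\phi$ the harmonic extension of its values near the two ends of
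$[1,n]$. Put $\partial_M=[1,n]\setminus[M+1,n-M]$ and $\Gamma_n=(1-Q_n)^{-1}$.

\begin{pro}\label{pro:green}
For each fixed $M$, we have
$\lambda_n\max_{r\in\partial_M}\|\Gamma_n\delta_r\|^2\to0$ as $n\to\infty$.
\end{pro}

\begin{proof}
The image of $\mu$ under $\pi$ drives a symmetric, non-constant random walk on
$\Z$. For $r\ge1$, let $p_k(r)$ be the probability that this walk, started at $r$,
is at $r$ at time $k$ without having left $[1,\infty)$. With positive probability
it leaves the half-line before its first return, so $\sum_kp_k(r)<\infty$. Both
$Q_n^k(r,r)$ and, by symmetry of the walk, $Q_n^k(n+1-r,n+1-r)$ are at most
$p_k(r)$.

For $m\ge1$, write $\Gamma_n=\sum_{k<m}Q_n^k+Q_n^m\Gamma_n$. Since
$0\le\Gamma_n\le\lambda_n^{-1}$,
\[
\lambda_n\|Q_n^m\Gamma_n\delta_r\|^2\le(Q_n^{2m}\Gamma_n\delta_r,\delta_r)
=\sum_{k\ge2m}Q_n^k(r,r).
\]
So the quantity in the statement is at most
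$2m^2\lambda_n+2\max_{r\le M}\sum_{k\ge2m}p_k(r)$. Let $n\to\infty$ and then
$m\to\infty$.
\end{proof}

\begin{thm}\label{thm:profile}
Every irreducible symmetric probability measure $\mu$ on $G$ satisfies
\[
\Lambda_\mu(v_n)\sim\lambda_n\qquad\text{and}\qquad\lambda_{n+1}\sim\lambda_n.
\]
\end{thm}

\begin{proof}
We know that
$\Lambda_\mu(v_{n+2})\le\lambda_{n+2}\le\lambda_{n+1}\le\lambda_n$. It suffices to
prove that $\cE_\mu(f)\ge(1-o(1))\lambda_n$, uniformly over unit vectors $f$ with
$|\supp f|\le v_{n+2}$. We may assume that $f\ge0$ and $\cE_\mu(f)\le\lambda_n$.
Let $\phi$ be given by Proposition \ref{pro:project}. Then $\|\phi\|\ge1-o(1)$, and
\eqref{eq:full} gives $q(\phi)\le C\lambda_n$.

Fix $\eps>0$. Choose a finite symmetric set $K\subset G$ with
$C_\eps\,\mu(G\setminus K)\le\eps$, and then $M$ with $J_g\subset[-M,M]$ for all
$g\in K$. Consider the non-negative quadratic form
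\[
\tilde q=\sum_{g\in K}\mu(g)q_g^\circ+\sum_{g\notin K}\mu(g)q_g.
\]
By \eqref{eq:inner} and \eqref{eq:full},
$\tilde q(\phi)\le(1+3\eps)\cE_\mu(f)$. By \eqref{eq:qg}, the form $q-\tilde q$
involves only the values on $\partial_M$.

The form $q$ is positive definite. Write $\phi=\psi+h$, where $\psi$ vanishes on
$\partial_M$ and $h$ is $q$-orthogonal to all functions vanishing on $\partial_M$.
Then $\psi$ and $h$ are also $\tilde q$-orthogonal. Therefore
\[
\lambda_n\|\psi\|^2\le q(\psi)=\tilde q(\psi)\le\tilde q(\phi)
\le(1+3\eps)\cE_\mu(f).
\]
The function $b=(1-Q_n)h$ is supported in $\partial_M$, and
$\|b\|^2\le2q(h)\le2q(\phi)\le C\lambda_n$. By Proposition \ref{pro:green},
\[
\|h\|^2=\|\Gamma_nb\|^2\le2M\|b\|^2\max_{r\in\partial_M}\|\Gamma_n\delta_r\|^2\to0.
\]
Hence $\|\psi\|\ge1-o(1)$, uniformly in $f$. As $\eps$ is arbitrary, the theorem
follows.
\end{proof}

\section{Return probability of an arbitrary measure.}

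We can now prove a converse to Theorem \ref{thm:amenable}. Let $(s_k)$ be any
increasing sequence of integers. In the construction of Section \ref{sec:group},
once $L_n$ is known, choose a term $\tau_n>\tau_{n-1}$ of this sequence with
$\tau_n\ge\max\{4^n,n|L_n|\}$, and put $v_n=\lceil e^{\tau_n}\rceil$. Then
\eqref{eq:vn} holds. Let $G$ be the resulting two-generated elementary amenable
group.

\begin{thm}\label{thm:rigid}
For every irreducible symmetric probability measure $\mu$ on $G$,
\begin{equation}\label{eq:return}
-\log\mu^{*N}(e)\sim N\lambda_n(\mu)\qquad\text{as }n\to\infty,
\end{equation}
uniformly over even $N\in[\tau_n,\tau_{n+1}]$. In particular, let $R$ be positive
and non-increasing. If $\mu$ realizes $NR(N)$, then $R(s_{k+1})\sim R(s_k)$. If
$\mu$ realizes $NR(N)$ up to constants, then $R(s_{k+1})\asymp R(s_k)$.
\end{thm}

\begin{proof}
We have $n|L_n|\le N$ and $v_{n+1}\ge e^N$. Proposition \ref{pro:nash} and
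\eqref{eq:test} give
\[
N^{-1}(1-\lambda_n)^N\le\mu^{*N}(e)\le9\sqrt N\,e^{-N\Lambda_\mu(v_{n+1})}.
\]
By Theorem \ref{thm:profile}, $\Lambda_\mu(v_{n+1})\sim\lambda_n$ and
$2^n\lambda_n\to\infty$. Hence $\log N\le\sqrt N\le2^{-n}N=o(N\lambda_n)$, which
proves \eqref{eq:return}.

Since $\lambda_{n+1}\sim\lambda_n$, the relation \eqref{eq:return} holds uniformly
on $[\tau_{n-1},\tau_{n+2}]$ as well. For large $k$, the interval $[s_k,s_{k+1}]$
lies in some $[\tau_n,\tau_{n+1}]$. It is then enclosed between two even integers
of $[\tau_{n-1},\tau_{n+2}]$. The last two assertions follow from the monotonicity
of $R$.
\end{proof}

\begin{exa}
For $\mu=\frac12\delta_a+\frac14(\delta_t+\delta_{t^{-1}})$ we have
$\lambda_n=\frac12(1-\cos\frac\pi{n+1})$. Thus
$-\log\mu^{*N}(e)\sim\pi^2N/(4n^2)$ for even $N\in[\tau_n,\tau_{n+1}]$.
\end{exa}

\begin{cor}\label{cor:gaps}
There is an infinite two-generated amenable group with the following property. For
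every function $F_0(N)=o(N)$ on $\mathbb N$, there is a rate $F\ge F_0$ which no
irreducible measure realizes, even up to constants.
\end{cor}

\begin{proof}
Take $s_k=2^{2^k}$, so that $\tau_{n+1}\ge\tau_n^2$. By \eqref{eq:return}, a
function realized up to constants satisfies $F(N^2)/N^2\asymp F(N)/N$ for even
$N$. Choose increasing even integers $b_j\ge j!$ with $b_j+N/j!\ge F_0(N)$ for all
$N$. Then $F(x)=\min_j(b_j+x/j!)$ is a rate, and $F\ge F_0$. But
$F(b_j)/b_j\ge1/(j-1)!$, whereas $F(b_j^2)/b_j^2\le2/j!$.
\end{proof}

Finally, we determine all the possible decays on $G$ up to constants.

\begin{thm}\label{thm:class}
A function $F$ is realized up to constants by an irreducible measure on $G$ if and
only if there is a positive unbounded sequence $(d_n)$ with
$0\le d_{n+1}-d_n\le1$ such that
\[
F(N)\asymp N/d_n^2\qquad\text{for even }N\in[\tau_n,\tau_{n+1}].
\]
\end{thm}

\begin{proof}
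By \eqref{eq:return}, it is enough to describe the sequences
$\beta_n=\lambda_n(\mu)^{-1/2}$ up to constants.

Given $\mu$, let $\phi\ge0$ be a unit eigenvector of $Q_n$ for the eigenvalue
$1-\lambda_n$. Applying \eqref{eq:compare} to $f_\phi$ gives
$\|\phi(\cdot+m)-\phi\|\le Cm/\beta_n$. If $m\le\beta_n/(2C)$, the function
$\psi=\min\{\phi,\phi(\cdot+m)\}$ therefore has norm at least $1/2$, and it is
supported in $[1,n-m]$. Passing from $n$ to $n-m$ replaces $A_g$ by
$A_g\cap(A_g-m)$. Comparing \eqref{eq:qg} term by term, we find
$((1-Q_{n-m})\psi,\psi)\le2\lambda_n$. Hence $\lambda_{n-m}\le8\lambda_n$. It
follows that $\beta_n\le C'(\beta_{n-m}+m)$ for all $0\le m<n$. So
\[
d_n=\min_{0\le m<n}(\beta_{n-m}+m)
\]
satisfies $d_n\asymp\beta_n$. Its increments lie in $[0,1]$, because
$d_{n+1}=\min\{\beta_{n+1},d_n+1\}$ and $\beta_{n+1}\ge\beta_n\ge d_n$.

Conversely, let $(d_n)$ be given. Adding a constant, we may assume that $d_1\ge2$.
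Put $\sigma_k=d_k^{-2}$ and $g_k=a_0a_k$, so that $J_{g_k}=[0,k]$. Define
\[
\mu=\frac{1-\sigma_1}3(\delta_a+\delta_t+\delta_{t^{-1}})
+\sum_{k\ge1}\frac{\sigma_k-\sigma_{k+1}}2(\delta_{g_k}+\delta_{g_k^{-1}}).
\]
Here $A_{g_k}=[1,n-k]$ is empty for $k\ge n$, so $\lambda_n\ge\sigma_n$. The test
function $\sin(\pi r/(m+1))$ on $[1,m]$ gives
$\lambda_n\le C/m^2+\sigma_{n-m+1}$. For large $n$ we may take
$m=\lceil d_n/2\rceil$, and then $d_{n-m+1}\ge d_n/2$. Thus
$\lambda_n\asymp d_n^{-2}$.
\end{proof}

\end{document}
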